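\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\cd}{\operatorname{cd}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\title{The Kato--Kuzumaki conditions and cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the $p$-cohomological dimension of a field with the property
$C_n^q$ of Kato and Kuzumaki, by showing that every bound valid for
$C_n$ fields remains valid after adding $q$. For each odd prime $p$ we
also lower the slope in the bound of Krashen and Matzri from $\log_2 p$
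to $\frac32\log_3 p$. We obtain the expected bound $n+q$ when $p=3$ and
$n\le 4$, and for all $p\neq\ell$ when the field has transcendence
degree at most $n+q$ over $\FF_\ell$ or at most $n+q-1$ over $\QQ_\ell$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $F$ and a prime $p$ which is invertible in $F$. One calls
$F$ a $C_n$ field if a form of degree $d$ over $F$ is isotropic as soon
as it has more than $d^n$ variables. Serre \cite[II.4.5]{Ser} asked
whether the $p$-cohomological dimension $\cd_p(F)$ of such a field is at
most $n$. Krashen and Matzri \cite{KM} proved that it is finite. For
$n\ge 3$ and $p$ odd they obtained
\[
\cd_p(F)\le \lceil (n-2)\log_2 p+1\rceil ,
\]
with a smaller constant term when $p=3$.

Kato and Kuzumaki \cite{KK} introduced a family of weaker conditions
$C_n^q$. In place of a rational point on a hypersurface, these ask that
the $q$-th Milnor K-group be generated by norms from its closed points.
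They hold for many more fields. For instance $\QQ_\ell$ is $C_1^1$
\cite{Wit}, although it is not $C_n$ for any $n$. Kato and Kuzumaki
conjectured that $C_n^q$ is equivalent to having dimension at most
$n+q$. A bound on the dimension does not in fact imply $C_n^q$ (see
\cite{CTM}). The other implication contains Serre's question and is
open.

In this paper we weaken the hypothesis in the theorem of Krashen and
Matzri and strengthen its conclusion. We show in Theorem~\ref{main} that
a $C_n^q$ field satisfies
\[
\cd_p(F)\le q+2+\left\lfloor \tfrac32(n-2)\log_3 p+\tfrac19\right\rfloor
\qquad (p \text{ odd},\ n\ge 2),
\]
and $\cd_3(F)\le q+\lfloor 3(n-1)/2\rfloor$ for $n\ge3$. The slope is
smaller than that of \cite{KM} for every odd prime. The passage from
$C_n$ to $C_n^q$ does not depend on the particular bound: it shows that
the open implication of Kato and Kuzumaki is, at primes different from
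the characteristic, equivalent to a positive answer to Serre's question
(Corollary~\ref{equivalence}). Finally we prove the bound $n+q$ itself,
for arbitrary $n$ and $q$ and all $p\ne\ell$, for fields of
transcendence degree at most $n+q$ over $\FF_\ell$ or at most $n+q-1$
over $\QQ_\ell$ (Theorem~\ref{arithmetic}). No finite generation is
assumed there.

We do not settle Serre's question. For arbitrary fields our bound still
grows like $\log p$, and the gain in the slope is a factor of about
$0.946$.

The method of splitting and neutralizing forms, and the doubling
construction, are taken from \cite{KM}. Our form with nine terms was
suggested by the nine-point configurations of Harborth \cite{Har} and
Elsholtz \cite{Els} in zero-sum theory. Gambardella and Kartas \cite{GK}
use $C_n$ algebraic extensions in order to establish $C_n^q$, and
Theorem~\ref{reduction} goes in the opposite direction. The main input
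for Theorem~\ref{arithmetic} is the Hasse principle of Kerz and Saito
\cite{KS}.

We write $k_i(F)=K_i^M(F)/p$ and denote symbols by $(a_1,\dots,a_i)$.
The norm residue theorem \cite{Voe} identifies $k_i(F)$ with
$H^i(F,\mu_p^{\otimes i})$. For norms, residues and specialization we
refer to \cite[Chapter~7]{GS}. We will often use Milnor's theorem that a
class in $k_i(F(s))$ with no residues on the affine line comes from
$k_i(F)$. A field is \emph{$p$-special} if it is perfect and its
absolute Galois group is a pro-$p$ group. Our field $F$ has a
\emph{$p$-special closure}, that is, a $p$-special extension which is a
union of finite extensions of degree prime to $p$. Passing to it is
injective on $k_i$ and does not change $\cd_p$. If $F$ is $p$-special,
then $\mu_p\subset F$, and $\cd_p(F)\ge m$ if and only if $k_m(F)$
contains a nonzero symbol. Algebraic extensions of $C_n$ fields are
$C_n$ \cite[II.4.5]{Ser}.

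\section{Norm groups, forms and Milnor K-theory}

\begin{defn}[\cite{KK}]
The field $F$ is $C_n^q$ if the following holds for every finite
extension $E/F$ and every form $f$ of degree $d\ge1$ in more than $d^n$
variables over $E$. The group $K_q^M(E)$ is generated by the subgroups
$N_{E'/E}K_q^M(E')$, where $E'$ runs over the finite extensions of $E$
over which $f$ is isotropic.
\end{defn}

Taking $E'=E$ shows that a $C_n$ field is $C_n^q$ for every $q\ge 0$.

\begin{lem}\label{algebraic}
An algebraic extension of a $C_n^q$ field is $C_n^q$.
\end{lem}
\begin{proof}
Let $M$ be algebraic over the $C_n^q$ field $F$, let $f$ be a form over
$M$ as in the definition, and let $\xi\in K_q^M(M)$. Both come from a
finite subextension $E/F$. Over $E$ we can write
$\xi=\sum_i N_{E_i/E}(\xi_i)$ with $f$ isotropic over each $E_i$. By the
base change formula for norms, the image of $N_{E_i/E}(\xi_i)$ in
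$K_q^M(M)$ is a sum of norms from the residue fields of
$E_i\otimes_E M$. The form $f$ is isotropic over these fields. The same
argument applies to every finite extension of $M$.
\end{proof}

The next result trades $q$ slots of a symbol for rational points.

\begin{thm}\label{reduction}
Let $F$ be $C_n^q$, and suppose that $(a_1,\dots,a_{m+q})\neq 0$ in
$k_{m+q}(F)$. Then an algebraic closure $\overline F$ has a $C_n$
subfield $L$, containing $a_1,\dots,a_m$, such that
$\beta=(a_1,\dots,a_m)$ is nonzero over the compositum $LF$. In
particular $\beta\ne0$ in $k_m(L)$.
\end{thm}
\begin{proof}
Call a finite extension $E\subset\overline F$ of $F$ \emph{admissible}
if $\beta_E\cup k_q(E)\neq 0$. By hypothesis $F$ is admissible.

Let $E$ be admissible and let $f$ be a form of degree $d$ in more than
$d^n$ variables over $E$. We claim that $f$ is isotropic over an
admissible extension of $E$. Choose $\xi\in k_q(E)$ with
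$\beta_E\cup\xi\neq0$, and write $\xi=\sum_i N_{E_i/E}(\xi_i)$ with $f$
isotropic over each $E_i\subset\overline F$. The projection formula
gives
\[
0\neq\beta_E\cup\xi=\sum_i N_{E_i/E}(\beta_{E_i}\cup\xi_i).
\]
Hence some $E_i$ is admissible, which proves the claim.

We now construct admissible fields $M_0\subset M_1\subset\cdots$ and
finitely generated fields $L_0\subset L_1\subset\cdots$ with
$L_s\subset M_s$. Let $M_0=F$, and let $L_0$ be generated over the prime
field by $a_1,\dots,a_m$. Each $L_i$ is countable. So once it is
constructed, we may list as $f_{i,0},f_{i,1},\dots$ all forms over $L_i$
whose number of variables exceeds the $n$-th power of their degree. Fix
a surjection $s\mapsto(i(s),j(s))$ from $\ZZ_{\ge0}$ to $\ZZ_{\ge0}^2$
with $i(s)\le s$. By the claim, $f_{i(s),j(s)}$ has a nontrivial zero
over an admissible extension $M_{s+1}$ of $M_s$. Let $L_{s+1}$ be
generated over $L_s$ by the coordinates of this zero.

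Every form over $L=\bigcup L_s$ is defined over some $L_i$, so $L$ is
$C_n$. The class $\beta$ is nonzero over each $M_s$. It is therefore
nonzero over their union, which contains $LF$.
\end{proof}

\begin{cor}\label{equivalence}
Fix $p$ and $n$. If $\cd_p\le B$ for all $C_n$ fields of characteristic
different from $p$, then $\cd_p\le B+q$ for all $C_n^q$ fields of
characteristic different from $p$. In particular, for such fields, the
following assertions are equivalent:
\begin{enumerate}
\item $C_n$ implies $\cd_p\le n$;
\item for every $q\ge0$, $C_n^q$ implies $\cd_p\le n+q$.
\end{enumerate}
\end{cor}
\begin{proof}
We may take $B$ to be an integer. Suppose that $F$ is $C_n^q$ and
$\cd_p(F)>B+q$. By Lemma~\ref{algebraic} we may assume that $F$ is
$p$-special, so that it has a nonzero symbol of length $B+1+q$.
Theorem~\ref{reduction} then gives a $C_n$ field $L$ with
$k_{B+1}(L)\neq0$, a contradiction. This proves the first statement, and
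with it that (1) implies (2). For the converse take $q=0$.
\end{proof}

We turn to the construction of forms. From here through
Proposition~\ref{size} the prime $p$ is odd. Thus $(-1)=0$ in $k_1$, and
symbols are alternating.

\begin{defn}
Following \cite{KM}, a form $f$ over $F$ \emph{splits} $\beta\in k_m(F)$
if $\beta_E=0$ for each extension $E/F$ over which $f$ is isotropic. We
call $f$ a \emph{splitting form} for $\beta$ if it has degree $p$,
represents $1$ over $F$, and splits $\beta$.
\end{defn}

\begin{ex}\label{start}
Assume that $\mu_p\subset F$. The reduced norm of the symbol algebra
attached to $(a,b)$ is a splitting form for $(a,b)$ in $p^2$ variables.
If $p=3$, the norm of the first Tits construction Albert algebra
attached to $a,b,c$ is a splitting form for $(a,b,c)$ in $27$ variables.
See \cite[Section~1]{KM} for both statements.
\end{ex}

A splitting form automatically neutralizes its class, in the terminology
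of \cite{KM}. This is the first part of the following lemma. The second
part is the doubling construction of that paper.

\begin{lem}\label{double}
Let $f$ be a splitting form for $\beta$.
\begin{enumerate}
\item If $E/F$ is an extension and $x$ is a vector over $E$ with
$f(x)\neq0$, then $\beta_E\cup(f(x))=0$.
\item For $a\in F^*$, the form $f(x)+af(y)$ is a splitting form for
$\beta\cup(a)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $e$ with $f(e)=1$. If $x\in Ee$, then $f(x)$ is a $p$-th power
and (1) is clear. Otherwise put $h(s)=f((1-s)e+sx)\in E[s]$. Each root
of $h$ gives a nontrivial zero of $f$, so $\beta$ vanishes over the
field generated by that root. Hence $\beta\cup(h)$ has no residues on
the affine line, and is constant. Its specializations at $0$ and $1$ are
$0$ and $\beta_E\cup(f(x))$, which proves (1).

For (2), suppose that $f(x)+af(y)=0$ over $E$ with $(x,y)\neq0$. We may
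assume that $\beta_E\neq0$. Then $f$ is anisotropic over $E$, so $f(x)$
and $f(y)$ are both nonzero. Now $(a)=(f(x))-(f(y))$, and we apply (1).
\end{proof}

Three doublings multiply the number of variables by eight. With the same
three slots one can multiply it by nine.

\begin{prop}\label{nine}
Let $f$ be a splitting form for $\beta$ and let $a,b,c\in F^*$. Put
$(t_0,t_1,t_2)=(1,a,b)$. Then
\[
f'=\sum_{i=0}^2\sum_{j=0}^2 c^{\,i}\,t_it_j\,f(x_{ij})
\]
is a splitting form for $\beta\cup(c,a,b)$.
\end{prop}
\begin{proof}
The summand with $i=j=0$ represents $1$. Suppose that $(x_{ij})$ is a
nontrivial zero of $f'$ over $E$. We may assume that $E$ is $p$-special
and that $\gamma=\beta_E\cup(c)$ is nonzero. Consider the group
\[
H=\{h\in E^*:\gamma\cup(h)=0\}.
\]
It contains $-1$ and $c$, and $h^2\in H$ implies $h\in H$. Put
$y_{ij}=f(x_{ij})$. The ternary quadratic form
\[
Q(T_0,T_1,T_2)=\sum_{i,j}c^{\,i}y_{ij}T_iT_j
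\]
vanishes at $(1,a,b)$. For $i<j$, let $Q_{ij}(T_i,T_j)$ be obtained from
$Q$ by setting the third variable equal to zero. We first check two
properties.

\smallskip
(i) \emph{The form $Q$ is nonzero, and its nonzero coefficients lie in
$H$.} The coefficients are $c^iy_{ii}$ and $c^i(y_{ij}+c^{j-i}y_{ji})$
for $i<j$. The integer $j-i\in\{1,2\}$ is prime to $p$. So by
Lemma~\ref{double}(2), both $f(x)$ and $f(x)+c^{j-i}f(y)$ are splitting
forms for $\gamma$. They are therefore anisotropic over $E$, and their
nonzero values lie in $H$ by Lemma~\ref{double}(1).

\smallskip
(ii) \emph{If $Q_{ij}\neq0$ and $Q_{ij}(1,s)=0$ with $s\in E^*$, then
$s\in H$.} Indeed, the equation reads
\[
(y_{ii}+sy_{ij})+c^{j-i}s\,(y_{ji}+sy_{jj})=0,
\]
and the four vectors involved are not all zero. Applying
Lemma~\ref{double}(2) twice over $E$, we obtain
\[
0=\beta_E\cup(s,c^{j-i}s)=-(j-i)\,\gamma\cup(s).
\]

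\smallskip
The conic $Q=0$ has at most two geometric components. Since $E$ is
$p$-special and $p$ is odd, each of them, with its reduced structure, is
defined over $E$. Let $C$ be a component through $(1:a:b)$. It is a line
or a smooth conic with a rational point, so $C\cong\PP^1_E$. It is not a
coordinate line, so $\tau_1=T_1/T_0$ and $\tau_2=T_2/T_0$ lie in
$E(C)^*$. We will show that the class
\[
\omega=\gamma\cup(\tau_1,\tau_2)
\]
over $E(C)$ is zero. Specializing at $(1:a:b)$ then gives
$\gamma\cup(a,b)=0$, as required.

Let $P\in C$ be a zero or pole of $\tau_1$ or $\tau_2$. Such points
exist because the two functions are not both constant. As $P$ lies on a
coordinate line, it has degree at most $2$, and so it is rational.
Choose a primitive vector $(k_1,k_2)\in\ZZ^2$ such that
$\mu=\tau_1^{k_1}\tau_2^{k_2}$ is a unit at $P$. We claim that
$\mu(P)\in H$.

Consider the nonzero terms of smallest order at $P$ in the equation
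$Q(1,\tau_1,\tau_2)=0$. There are at least two of them. Their exponent
vectors lie in the six-element set
$\{(u_1,u_2)\in\ZZ_{\ge0}^2:u_1+u_2\le2\}$ and differ by integer
multiples of $(k_1,k_2)$, so there are at most three. Divide the
equation by one of these terms and evaluate at $P$. If there are two
terms, (i) shows that $\mu(P)$ or $\mu(P)^2$ lies in $H$. If there are
three, their exponents form a side of the triangle, since these are its
only collinear triples. In that case $\mu=(T_j/T_i)^{\pm1}$ for some
$i<j$, and $(T_j/T_i)(P)$ is a root of $Q_{ij}(1,s)$, so (ii) applies.
This proves the claim.

Completing $(k_1,k_2)$ to a basis of $\ZZ^2$, we can write
$(\tau_1,\tau_2)=\pm(\mu,\nu)$ for a monomial $\nu$. In the completion
$E((\pi))$ of $E(C)$ at $P$, the element $\mu/\mu(P)$ is a $p$-th power.
By the claim, $\omega$ therefore vanishes over this completion, and in
particular has no residue at $P$. At all remaining points $\tau_1$ and
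$\tau_2$ are units. Thus $\omega$ has no residues on $C$, and it comes
from $E$. Since $k_*(E)\to k_*(E((\pi)))$ is injective, $\omega=0$.
\end{proof}

For $r=3j+i$ with $j\ge0$ and $0\le i\le2$, put $g(r)=9^j2^i$.

\begin{prop}\label{size}
Assume that $\mu_p\subset F$. A symbol of length $m\ge2$ has a splitting
form in $p^2g(m-2)$ variables. If $p=3$ and $m\ge3$, it has one in
$27g(m-3)$ variables.
\end{prop}
\begin{proof}
Start with Example~\ref{start}. Add slots three at a time by
Proposition~\ref{nine}, and add the remaining ones by
Lemma~\ref{double}(2).
\end{proof}

\begin{thm}\label{main}
Let $F$ be $C_n^q$ and let $p$ be a prime invertible in $F$. Then
\begin{enumerate}
\item $\cd_p(F)\le q+n$ if $p=2$ or $n\le2$;
\item $\cd_3(F)\le q+\lfloor 3(n-1)/2\rfloor$ if $p=3$ and $n\ge3$;
\item $\cd_p(F)\le q+2+\left\lfloor\frac32(n-2)\log_3p+\frac19\right\rfloor$
if $p$ is odd and $n\ge2$.
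\end{enumerate}
In particular $\cd_3(F)\le q+n$ when $3$ is invertible in $F$ and
$n\le4$.
\end{thm}
\begin{proof}
By Corollary~\ref{equivalence} it suffices to prove the bounds with
$q=0$ for a $C_n$ field $F$. Part (1) is then the known consequence of
the Milnor conjecture and the Merkurjev--Suslin theorem, which is
recalled in \cite{KM}.

For the other parts we may assume that $F$ is $p$-special. The
inequality $2^{54}>3^{34}$ gives $\frac32\log_32>\frac{17}{18}$, and
hence
\begin{equation}\label{estimate}
r\le\tfrac32\log_3g(r)+\tfrac19\qquad\text{for all } r\ge0 .
\end{equation}
Suppose that $\cd_p(F)\ge m\ge2$. There is a nonzero symbol of length
$m$, and every splitting form for it is anisotropic. By
Proposition~\ref{size} and the $C_n$ property, $g(m-2)\le p^{n-2}$. Now
\eqref{estimate} gives (3).

If $p=3$ and $m\ge3$, we find in the same way that $g(m-3)\le3^{n-3}$.
Thus $m\le\frac32(n-1)+\frac19$, which gives (2) because $m$ is an
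integer.
\end{proof}

For example, a $C_3$ field of characteristic zero has $\cd_{17}\le5$,
where \cite{KM} gives $6$. In the arithmetic situation of the next
theorem the dependence on $p$ disappears.

\begin{thm}\label{arithmetic}
Let $\ell\neq p$ be a prime. Suppose that $F$ has transcendence degree
at most $n+q$ over $\FF_\ell$, or at most $n+q-1$ over $\QQ_\ell$. If
$F$ is $C_n^q$, then $\cd_p(F)\le n+q$.
\end{thm}
\begin{proof}
In the notation of Section~\ref{appendix} we have
$\cd_p(F)\le\delta(F)\le n+q+1$. Suppose that equality holds throughout.
By Lemma~\ref{algebraic} we may pass to a $p$-special closure, and then
to the henselization given by Proposition~\ref{valuation}. So we may
assume that $F$ is $p$-special and henselian, that its residue field is
algebraic over $\FF_\ell$, and that $\cd_p(F)=n+q+1$.

Theorem~\ref{reduction} provides a $C_n$ field $L\subset\overline F$ and
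a symbol in $k_{n+1}(L)$ which is nonzero over $LF$. The field $LF$ is
algebraic over $F$, hence henselian. It therefore contains the
henselization $L^h$ of $L$ for the restricted valuation, and
$k_{n+1}(L^h)\neq0$. Let $M$ be a $p$-special closure of $L^h$. It is a
henselian $C_n$ field with $\cd_p(M)\ge n+1$, and its residue field
$\kappa$ is algebraic over $\FF_\ell$.

Let $\Gamma$ be the value group of $M$, which has finite rational rank.
Put $r=\dim_{\FF_p}\Gamma/p\Gamma$ and
$\epsilon=\cd_p(\kappa)\in\{0,1\}$. By \eqref{tame} we have
$r+\epsilon\ge n+1$. If $\epsilon=0$, let $h(x)=x^p$. If $\epsilon=1$,
let $h$ be a lift to the valuation ring of the norm form of an extension
of $\kappa$ of degree $p$. In both cases $h$ has degree $p$, has
$p^\epsilon$ variables, and has anisotropic reduction. So for $x\neq0$
the element $h(x)$ is nonzero and its valuation lies in $p\Gamma$.

Choose $\pi_1,\dots,\pi_{p^r}\in M^*$ whose valuations represent
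$\Gamma/p\Gamma$. The nonzero terms of $\sum_i\pi_ih(x_i)$ have distinct
valuations, so this form is anisotropic. It has $p^{r+\epsilon}>p^n$
variables, which contradicts the $C_n$ property of $M$.
\end{proof}

\begin{rem}
The field $\mathbb C(x_1,\dots,x_{n+q})$ is $C_n^q$ by \cite{Izq}, and
has $p$-cohomological dimension $n+q$. So the coefficient of $q$ in
Theorem~\ref{main} cannot be lowered, and the theorem is optimal
whenever it gives $n+q$.
\end{rem}

\section{Appendix: Valuations and cohomology in top degree}
\label{appendix}

Let $M$ be a henselian valued field with value group $\Gamma$ of finite
rational rank. Suppose that its residue field $\kappa$ has
characteristic different from $p$ and finite $p$-cohomological
dimension. Then
\begin{equation}\label{tame}
\cd_p(M)=\dim_{\FF_p}\Gamma/p\Gamma+\cd_p(\kappa).
\end{equation}
This formula is classical (see the introduction of \cite{ILM}). The
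Sylow $p$-subgroups of inertia are isomorphic to $\ZZ_p^r$, where
$r=\dim_{\FF_p}\Gamma/p\Gamma$, and one applies
\cite[I.3.3, Proposition~22]{Ser}.

Fix a prime $\ell\neq p$, and let $(k,R)$ be $(\FF_\ell,\FF_\ell)$ or
$(\QQ_\ell,\ZZ_\ell)$. For an extension $F/k$ of finite transcendence
degree, put
\[
\delta(F)=\begin{cases}
\trdeg(F/k)+1&\text{if }k=\FF_\ell,\\
\trdeg(F/k)+2&\text{if }k=\QQ_\ell.
\end{cases}
\]
Then $\cd_p(F)\le\delta(F)$ by \cite[II.4.2]{Ser}.

\begin{lem}\label{hasse}
Let $K/k$ be finitely generated, with $\mu_p\subset K$ and
$\delta=\delta(K)\ge2$. Every nonzero $\alpha\in k_\delta(K)$ has a
nonzero residue at some discrete valuation of $K$ whose ring contains
$R$.
\end{lem}
\begin{proof}
By Gabber's theorem on alterations \cite[Theorems~2.1 and~2.4]{IT}, some
finite extension $K'/K$ of degree prime to $p$ is the function field of
a regular integral scheme $X$ which is projective and flat over $R$. We
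have $\alpha_{K'}\neq0$ and $\dim X=\delta-1\ge1$. Since $p$ is
invertible on $X$, the theorem of Kerz and Saito \cite[Theorem~0.4]{KS}
asserts in particular that the residue map
\[
H^{\delta}(K',\mu_p^{\otimes(\delta-1)})\longrightarrow
\bigoplus_{x\in X^{(1)}}H^{\delta-1}(\kappa(x),\mu_p^{\otimes(\delta-2)})
\]
is injective. Choose $x$ at which $\alpha_{K'}$ has a nonzero residue,
and restrict the corresponding valuation to $K$.
\end{proof}

\begin{prop}\label{valuation}
Let $F/k$ be $p$-special, of finite transcendence degree, with
$\cd_p(F)=\delta(F)$. Then $F$ has a valuation whose residue field is
algebraic over $\FF_\ell$ and whose henselization has $p$-cohomological
dimension $\delta(F)$.
\end{prop}
\begin{proof}
We use induction on $\delta=\delta(F)$, treating both base fields at
once. If $\delta=1$, take the trivial valuation. Let $\delta\ge2$, and
choose a nonzero symbol $\alpha=(a_1,\dots,a_\delta)$ over $F$.

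Let $\mathcal K$ be the directed set of finitely generated extensions
$K$ of $k$ in $F$ which contain $\mu_p$, the $a_i$ and a transcendence
basis of $F/k$. For $K\in\mathcal K$, let $v_K$ be a valuation given by
Lemma~\ref{hasse}. Since its residue is nonzero, $\alpha$ is nonzero
over the henselization $K^h$, and $v_K(a_i)\neq0$ for some $i$.

Choose an ultrafilter on $\mathcal K$ containing all the sets
$\{K:K\supset K_0\}$ with $K_0\in\mathcal K$, and let $M$ be the
ultraproduct of the $K^h$. It is a henselian valued field containing
$F$, its valuation ring contains $R$, and some $a_i$ has nonzero
valuation. Moreover $\alpha_M\neq0$. Indeed, by the presentation of
Milnor K-theory, the vanishing of $\alpha_M$ would follow from finitely
many equations $xy=z$ and $x+y=1$ among elements of $M^*$. These
equations would hold in almost all $K^h$, and would force $\alpha$ to
vanish there.

Let $v$ be the induced valuation of $F$, with value group $\Gamma\neq0$
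and residue field $\kappa$. Its henselization embeds in $M$, so it has
$p$-cohomological dimension $\delta$. The restriction of $v$ to $k$ is
trivial or $\ell$-adic. Hence $\kappa$ is a $p$-special extension of
$\FF_\ell$ or $\QQ_\ell$, and in each case Abhyankar's inequality reads
$\dim_\QQ(\Gamma\otimes\QQ)+\delta(\kappa)\le\delta$. Together with
\eqref{tame} this gives
\[
\delta=\dim_{\FF_p}\Gamma/p\Gamma+\cd_p(\kappa)
\le\dim_\QQ(\Gamma\otimes\QQ)+\delta(\kappa)\le\delta .
\]
Therefore $\cd_p(\kappa)=\delta(\kappa)<\delta$, and the induction
hypothesis supplies a valuation on $\kappa$. Compose it with $v$. The
dimension of $\Gamma/p\Gamma$ is additive in short exact sequences of
torsion-free groups, so \eqref{tame} shows that the composite valuation
has the required properties.
\end{proof}

\end{document}
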